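\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{xpl}{\medskip\noindent{\bf Example.}}{\hfill$\diamondsuit$\medskip}
\newenvironment{rmk}{\medskip\noindent{\bf Remark.}}{\hfill$\Box$\medskip}
\DeclareMathOperator{\Riem}{Riem}
\numberwithin{equation}{section}

\begin{document}

\title[Short circles and Riem invariants]{Short circles, bi-Ricci curvature, and Riem invariants of 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Riem invariant of a closed $4$-manifold measures how strongly the scalar curvature can dominate the largest eigenvalue of the curvature operator. Surgery on a circle preserves the inequality $\Riem\geq 1$, and in general nothing better. We show that surgery on suitable short circles gives $\Riem\geq 26/25$.

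In particular, the spin of a closed orientable $3$-manifold $Y$ has Riem invariant at least $26/25$ if $Y$ admits positive scalar curvature, and exactly $1$ otherwise. Every closed orientable $4$-manifold on which $T^2$ acts effectively with a fixed point has positive bi-Ricci curvature.

For spun lens spaces this is a partial answer to a recent question: their Riem invariants lie in $[26/25,2]$. We do not determine the exact values.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a closed Riemannian $4$-manifold with scalar curvature $s>0$. Let $\lambda_{\max}$ be the largest eigenvalue of its curvature operator, normalized to be the identity on the unit sphere. Following M. Labbi \cite{La}, put
$$\Riem(g):=\min_M\frac{s}{2\lambda_{\max}},\qquad \Riem(M):=\sup_g\ \Riem(g),$$
where $g$ runs through the metrics of positive scalar curvature. The standard metrics on $S^4$, $S^3\times\mathbb R$, $S^2\times S^2$, $\mathbb{CP}_2$ and $S^2\times\mathbb R^2$ have ratio $s/2\lambda_{\max}$ equal to $6$, $3$, $2$, $2$ and $1$ respectively.

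The value $1$ is a natural threshold. Since $s/2$ is the trace of the curvature operator, $\Riem(g)>1$ means that the sum of its five smallest eigenvalues is positive. It also implies that the \emph{bi-Ricci curvature} of Y. Shen and R. Ye \cite{SY} is positive, because for an orthonormal frame $e_1,\dots,e_4$,
$$Ric(e_1,e_1)+Ric(e_2,e_2)-K(e_1,e_2)=\frac s2-K(e_3,e_4)\geq \frac s2-\lambda_{\max}.$$

Two known facts describe what happens at this threshold.

\begin{thm}\label{known}
Let $M$ and $N$ be closed connected smooth $4$-manifolds admitting positive scalar curvature.
\begin{enumerate}
\item {\rm \cite{Ho}} We have $\Riem(M\#N)\geq\min\{\Riem(M),\Riem(N),3\}$. If $M'$ is obtained from $M$ by surgeries on $0$-spheres and circles, then $\Riem(M')\geq\min\{\Riem(M),1\}$.
\item {\rm \cite{R}} If $\pi_1(M)$ is not virtually free, then $\Riem(M)\leq1$.
\end{enumerate}
\end{thm}

The first part is S. Hoelzel's extension of the Gromov--Lawson surgery theorem \cite{GL}, applied to the open convex cone $\{s>2t\lambda_{\max}\}$. This cone contains the curvature operator of $S^3\times\mathbb R$ when $t<3$, and that of $S^2\times \mathbb R^2$ when $t<1$. Surgeries on $S^4$ produce every finitely presented group, so the second part shows that the constant $1$ cannot be improved for arbitrary circles.

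All the values of the invariant found in \cite{R} belong to $\{0,1,2,3,6\}$, and Section 7 of that paper asks about the remaining intervals $(0,1)$ and $(1,2)$. The test cases proposed there are spun lens spaces. For a closed connected orientable $3$-manifold $Y$, let $Y^\circ$ be the complement of an open ball. The \emph{spin} of $Y$ is
$$S(Y):=\partial(Y^\circ\times D^2).$$
Equivalently, it is the result of surgery on $\{y\}\times S^1\subset Y\times S^1$ with the product framing. When $Y$ is a lens space with fundamental group $\mathbb Z_n$, we write $M_n$ for $S(Y)$. The value of $\Riem(M_n)$ for $n\geq3$ is left open in \cite{R}. Circle surgery gives the lower bound $1$, while the fundamental group is finite and gives no upper bound.

We show here that the lower bound $1$ is not the answer. The main step is a surgery construction which gains a definite amount when the circle is short compared with its tubular neighborhood. For instance, we obtain
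$$\frac{26}{25}\leq\Riem(M_n)\leq2\qquad\text{for all }n\geq3,$$
and no metric on $M_n$ attains the value $2$. This falls short of a full solution of the problem in \cite{R}. We do not prove that $\Riem(M_n)<2$, so the existence of a value in $(1,2)$ remains open. For spins, on the other hand, we decide completely when the invariant exceeds $1$.

The closest earlier construction is that of J. Sha and D. Yang \cite{ShY1,ShY2}, who performed surgery on small fibers with doubly warped metrics while keeping the Ricci curvature positive. We use the same form of metric, but the inequalities and the warping functions are different. In fact our metric has a direction of negative Ricci curvature along a long neck. On that neck, a slow change in the length of the circle supplies the positivity which the Gromov--Lawson neck lacks.

\section{Surgery on short circles}

In this section $g_{S^2}$ is the unit round metric and $\theta\in\mathbb R/2\pi\mathbb Z$.

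\begin{thm}\label{cap}
Let $0<t<\frac{26}{25}$ and $0<\rho_0<\frac\pi2$. Then there exist $\ell>0$ and a smooth metric on $D^2\times S^2$ which satisfies $s>2t\lambda_{\max}$ everywhere, and which on a collar of the boundary equals
$$d\rho^2+\sin^2\rho\ g_{S^2}+\ell^2d\theta^2,\qquad \frac{\rho_0}2\leq\rho\leq\rho_0.$$
Here $\theta$ is the angular coordinate of $D^2$, and the boundary is $\{\rho=\rho_0\}$.
\end{thm}

\begin{proof}
We look for a metric
\begin{equation}\label{metric}
g=\varphi(\tau)^2(d\tau^2+g_{S^2})+f(\tau)^2d\theta^2,
\end{equation}
where $(\tau,\theta)$ are polar coordinates on a disc. Denoting $d/d\tau$ by a dot, put
$$p:=\frac{\dot\varphi}{\varphi},\qquad b:=-\frac{\dot f}{f}.$$

\begin{lem}\label{curv}
The eigenvalues of the curvature operator of $g$ are $\varphi^{-2}$ times $A,B,B,C,C,D$, where
$$A=\dot b-b(p+b),\qquad B=-\dot p,\qquad C=pb,\qquad D=1-p^2.$$
\end{lem}

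\begin{proof}
Let $dr=\varphi\, d\tau$, and denote $d/dr$ by a prime. The curvature operator of the doubly warped product $dr^2+\varphi^2g_{S^2}+f^2d\theta^2$ is diagonal in an adapted orthonormal frame. Its eigenvalues are
$$-\frac{f''}f,\qquad-\frac{\varphi''}\varphi\ \ (\text{twice}),\qquad-\frac{\varphi'f'}{\varphi f}\ \ (\text{twice}),\qquad\frac{1-(\varphi')^2}{\varphi^2}.$$
Now $\varphi'=p$, $\varphi''=\dot p/\varphi$ and $f'/f=-b/\varphi$. Hence
$$\frac{f''}f=\Big(-\frac b\varphi\Big)'+\frac{b^2}{\varphi^2}=\frac{-\dot b+pb+b^2}{\varphi^2},$$
and the formulae follow.
\end{proof}

Set $m:=\max\{A,B,C,D\}$ and
\begin{equation}\label{sum}
S:=A+2B+2C+D=D+b(p-b)+\dot b-2\dot p.
\end{equation}
We need $S>tm$. This is a condition on the plane curve $\tau\mapsto(p,b)$ alone. We first construct a continuous curve with five smooth pieces, along which $D>0$ and
\begin{equation}\label{goal}
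S\geq\frac{26}{25}\,m.
\end{equation}
Choose $p_2\in(\frac25,1)$ so close to $1$ that
$$p_1:=\frac{p_2(1+p_2^2)}2>\cos\frac{\rho_0}2.$$

\smallskip
\emph{Step 1.} For $0\leq\tau\leq\frac\pi2$, take
$$\varphi=\Big(\cos\frac\tau2\Big)^{-4/5},\qquad f=\sin\tau.$$
Since $\varphi$ is smooth and even with $\varphi(0)=1$, the metric (\ref{metric}) is smooth across $\tau=0$. We have $p=\frac25\tan\frac\tau2$ and $b=-\cot\tau$. In terms of $z:=\frac4{25}-p^2\in[0,\frac4{25}]$, Lemma \ref{curv} gives
$$A=1+\frac54z,\qquad B=-\frac25+\frac54z,\qquad C=-\frac54z,\qquad D=\frac{21}{25}+z.$$
These formulae extend to $\tau=0$ by continuity. As $B,C\leq0$ and $D\leq1\leq A$, we have $m=A$. Moreover $S=A+\frac1{25}+z$, so that
$$S-\frac{26}{25}m=\frac{19}{20}z\geq0.$$
This piece ends at $(p,b)=(\frac25,0)$.

\smallskip
\emph{Step 2.} Keep $p=\frac25$, and let $\dot b=D=\frac{21}{25}$ until $b$ reaches $\frac12pD$. Then $A\leq D$, $B=0$ and $C\leq D$, so $m=D$. Since $0\leq b\leq p$, (\ref{sum}) gives
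$$S=2D+b(p-b)\geq2m.$$

\smallskip
\emph{Step 3.} Let
$$\dot p=\frac D{300},\qquad b=\frac12pD$$
until $p$ reaches $p_2$, which takes a finite time. Here $\dot b=\frac1{600}(1-3p^2)D$. Thus $A\leq\frac1{600}D$, $B<0$ and $C=\frac12p^2D$, and again $m=D$. Also
$$b(p-b)=\frac{p^2(1+p^2)}4D,\qquad\dot b-2\dot p=-\frac{1+p^2}{200}D.$$
Using $p\geq\frac25$, we get
$$\frac Sm=1+(1+p^2)\Big(\frac{p^2}4-\frac1{200}\Big)\geq1+\frac{29}{25}\cdot\frac7{200}>\frac{26}{25}.$$

\smallskip
\emph{Step 4.} Let $\dot p=\dot b=-D$ until $b$ reaches $0$. Along this piece $p-b$ is constant and equal to $p_1$, so $p$ decreases from $p_2$ to $p_1$. Therefore $D\geq1-p_2^2$, the piece takes a finite time, and
$$0\leq b\leq\frac12p_2(1-p_2^2)\leq\frac12D.$$
It follows that $A<0$, $B=D$ and $C\leq\frac12D$. Hence $m=D$ and
$$S=2D+bp_1\geq2m.$$

\smallskip
\emph{Step 5.} Keep $b=0$, and let $\dot p=-D$ until $p$ reaches $\cos\rho_0$. Now $A=C=0$ and $B=D$, so $S=3m$.

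\smallskip
This proves (\ref{goal}). Since $m\geq D>0$, the function $S-tm$ is strictly positive on each closed piece.

We next smooth the four corners. Translate one of them to $\tau=0$. Near it we can write
$$(p,b)(\tau)=y(\tau)+\max\{\tau,0\}\,v,$$
where $v$ is the jump of the derivative, and $y$ is $C^1$ and smooth away from $0$. For small $\delta>0$, replace $\max\{\tau,0\}$ by a smooth convex function which agrees with it outside $(-\delta,\delta)$. Replace $y$ by a smooth map which is $\delta$-close to it in $C^1$ and agrees with it outside the same interval. On this interval, as $\delta\to0$, the new curve tends uniformly to the corner point, and its derivative approaches the segment joining the two one-sided derivatives.

For fixed $(p,b)$, the quantities $A,B,C,D$ are affine in $(\dot p,\dot b)$. So $S-tm$ is concave in $(\dot p,\dot b)$. It is positive at both ends of that segment, and hence on all of it. By continuity, $S>tm$ holds on the smoothed curve if $\delta$ is small. We define $\varphi$ and $f$ by integrating $\dot\varphi=p\varphi$ and $\dot f=-bf$, starting from the functions of Step 1.

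On the unchanged part of the last piece, put $p=\cos\rho$. For small $\delta$ this part contains the range $\frac{\rho_0}2\leq\rho\leq\rho_0$. The equation $\dot p=-D$ becomes $\dot\rho=\sin\rho$. Thus $\varphi=a\sin\rho$ for a constant $a>0$, $\varphi\,d\tau=a\,d\rho$, and $f$ is a positive constant $f_0$. Therefore
$$g=a^2(d\rho^2+\sin^2\rho\ g_{S^2})+f_0^2\,d\theta^2$$
in this range. The metric $a^{-2}g$ has the required properties, with $\ell=f_0/a$.
\end{proof}

The number $\ell$ comes out of the construction and cannot be prescribed. So we apply the theorem to manifolds in which the length of the circle is a free parameter.

Let $Y=S^3/\Gamma$ be a spherical space form of curvature $1$, and let $\gamma$ be an orientation-preserving isometry of $Y$ of finite order $k$. For $L>0$, form the mapping torus
$$T_\gamma:=(Y\times\mathbb R)\big/\big\langle(x,u)\mapsto(\gamma x,u+L/k)\big\rangle.$$
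If $y\in Y$ has a free $\gamma$-orbit, then $\{y\}\times\mathbb R$ projects to an embedded circle $c_y$ of length $L$. A basis of $T_yY$ gives a framing of $c_y$, which we call the \emph{parallel framing}.

\begin{thm}\label{surgery}
Let $y_1,\dots,y_j\in Y$ have free and mutually disjoint $\gamma$-orbits. Let $X$ be obtained from $T_\gamma$ by surgery on $c_{y_1},\dots,c_{y_j}$ with the parallel framings. Then
$$\Riem(X)\geq\frac{26}{25}.$$
In particular, $X$ admits a metric of positive bi-Ricci curvature.
\end{thm}

\begin{proof}
Fix $t<\frac{26}{25}$. Choose $\rho_0$ so that the closed balls of radius $\rho_0$ about the $kj$ points of these orbits are embedded and disjoint. Let $\ell$ be given by Theorem \ref{cap}. The diffeomorphism type of $X$ does not depend on $L$, so we may take $L=2\pi\ell$.

The circles $c_{y_i}$ then have disjoint tubular neighborhoods. Each is isometric, by way of the parallel framing, to the product of a ball of radius $\rho_0$ in $S^3$ and a circle of length $2\pi\ell$. Replace each of them by the manifold $D^2\times S^2$ of Theorem \ref{cap}. The metrics agree on the collars, so we get a smooth metric on $X$. Outside the new pieces it is locally $S^3\times\mathbb R$, where $s=6\lambda_{\max}$. Hence $\Riem(X)>t$, and we let $t\to\frac{26}{25}$.
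\end{proof}

\begin{rmk}
No attempt was made to optimize the constant $\frac{26}{25}$. What matters is that it exceeds $1$ and is independent of $Y$, $\gamma$ and the number of circles.
\end{rmk}

\section{Riem invariants of spins and torus manifolds}

Upper bounds come from self-dual harmonic forms on a finite cover. The following is the standard Bochner argument, as in \cite{MW}.

\begin{prop}\label{upper}
Let $X$ be a closed oriented $4$-manifold admitting positive scalar curvature, and let $\tilde X$ be a connected finite cover of $X$. If $b_2^+(\tilde X)\geq1$, then $\Riem(X)\leq2$. If $b_2^+(\tilde X)\geq2$, then $\Riem(g)<2$ for every metric $g$ of positive scalar curvature on $X$.
\end{prop}

\begin{proof}
Lift a metric $g$ with $\Riem(g)=t>0$ to $\tilde X$. The $\Lambda^+$-block of its curvature operator is $W^++\frac s{12}$, which is at most $\lambda_{\max}\leq\frac s{2t}$. For a self-dual harmonic form $\omega$, the Weitzenb\"ock formula therefore gives
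\begin{align*}
0&=\int_{\tilde X}\Big(|\nabla\omega|^2+\frac s3|\omega|^2-2W^+(\omega,\omega)\Big)d\mu\\
&\geq\int_{\tilde X}\Big(|\nabla\omega|^2+\Big(\frac12-\frac1t\Big)s|\omega|^2\Big)d\mu.
\end{align*}
If $t>2$, then $\omega=0$, proving the first statement.

If $t=2$, then every such $\omega$ is parallel. Two linearly independent parallel sections make $\Lambda^+$ flat. In that case $W^++\frac s{12}$ vanishes, and its trace gives $s=0$, a contradiction.
\end{proof}

\begin{thm}\label{spins}
Let $Y$ be a closed connected orientable $3$-manifold other than $S^3$.
\begin{enumerate}
\item If $Y$ admits no metric of positive scalar curvature, then
$$\Riem(S(Y))=1.$$
\item If $Y$ admits a metric of positive scalar curvature, then
$$\frac{26}{25}\leq\Riem(S(Y))\leq2.$$
Moreover $S(Y)$ carries a metric with $\Riem(g)=2$ only if $Y=\mathbb{RP}^3$.
\end{enumerate}
\end{thm}

\begin{proof}
The manifold $Y^\circ$ has a handle decomposition with handles of index at most $2$, and so does $Y^\circ\times D^2$. Thus $S(Y)$ is obtained from $S^4$ by surgeries on $0$-spheres and circles. By Theorem \ref{known}, $\Riem(S(Y))\geq1$. Note also that $\pi_1(S(Y))=\pi_1(Y)$ and $\chi(S(Y))=2$.

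By the prime decomposition and Perelman's work \cite{Pe}, either $Y$ has an aspherical summand, or it is a connected sum of spherical space forms and copies of $S^2\times S^1$. It admits positive scalar curvature exactly in the second case \cite{GL,GL2}.

In the first case, $\pi_1(Y)$ has a subgroup of cohomological dimension $3$ and is not virtually free. Theorem \ref{known} then gives (1).

In the second case, use that $(Y_1\#Y_2)^\circ$ is the boundary connected sum of $Y_1^\circ$ and $Y_2^\circ$. Hence
$$S(Y_1\#Y_2)=S(Y_1)\#S(Y_2),$$
and by Theorem \ref{known} it suffices to prove the lower bound for prime $Y$. For a spherical space form, it is Theorem \ref{surgery} with $\gamma$ the identity and $j=1$. For $Y=S^2\times S^1$, the parallelizable $5$-manifold $Y^\circ\times D^2$ has one $1$-handle, and one $2$-handle attached along a null-homotopic circle. Therefore
$$S(S^2\times S^1)=(S^1\times S^3)\#(S^2\times S^2),$$
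whose Riem invariant is at least $2$.

For the upper bound, $\pi_1(Y)$ is nontrivial and virtually free. So $S(Y)$ has a connected cover $\tilde X$ of finite degree $d\geq2$. We can take $d\geq3$ unless $\pi_1(Y)=\mathbb Z_2$, that is, unless $Y=\mathbb{RP}^3$. Since $S(Y)$ is an oriented boundary, $\tilde X$ has signature zero. Thus
$$2d=\chi(\tilde X)=2-2b_1(\tilde X)+2b_2^+(\tilde X),$$
and $b_2^+(\tilde X)\geq d-1$. Proposition \ref{upper} completes the proof.
\end{proof}

Taking $Y$ to be a lens space gives the bounds on $\Riem(M_n)$ stated in the introduction. The exceptional manifold $S(\mathbb{RP}^3)$ is the quotient of $S^2\times S^2$ by the antipodal map on one factor and a reflection on the other. Its Riem invariant is $2$, attained by the product metric.

Nontrivial isometries $\gamma$ give further manifolds. For $n\geq2$, consider a circle in $S^3\times S^1$ representing $n$ times a generator of the fundamental group. It is unique up to isotopy and has two framings. The two results of surgery on it are the manifolds $L_n$ and $L_n'$ of P. Pao \cite{Pao}; see \cite{Me} for this description. Pao showed that a closed orientable $4$-manifold on which $T^2$ acts effectively with a fixed point is a connected sum of copies of
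\begin{equation}\label{list}
S^4,\quad S^2\times S^2,\quad\mathbb{CP}_2,\quad\overline{\mathbb{CP}}_2,\quad S^1\times S^3,\quad L_n,\quad L_n'.
\end{equation}

\begin{cor}\label{torus}
Let $X$ be a closed connected orientable $4$-manifold with a smooth effective $T^2$-action having a fixed point. Then $\Riem(X)\geq\frac{26}{25}$, and $X$ admits a metric of positive bi-Ricci curvature.
\end{cor}

\begin{proof}
The first five manifolds in (\ref{list}) have Riem invariant at least $2$. By Theorem \ref{known}, it remains to treat $L_n$ and $L_n'$.

For $e\in\{0,1\}$ and $u\in\mathbb R$, define an isometry of $S^3\subset\mathbb C^2$ by
$$\gamma_u(z_1,z_2):=(e^{2\pi iu/n}z_1,\ \exp(2\pi i\,eu/n)z_2).$$
Then $\gamma:=\gamma_1$ has order $n$, and $y=(1,0)$ has a free orbit. With $L=n$, the map $(x,u)\mapsto(\gamma_{-u}x,u)$ induces a diffeomorphism from $T_\gamma$ to $S^3\times\mathbb R/\mathbb Z$. For both values of $e$, it carries $c_y$ to the circle
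$$u\mapsto\big((\exp(-2\pi iu/n),0),\ u\big),\qquad0\leq u\leq n,$$
which represents $n$ times a generator.

The images of the two parallel framings differ by the loop of rotations $z_2\mapsto\exp(-2\pi iu/n)z_2$, $0\leq u\leq n$. This is one full turn, and it generates $\pi_1(SO(3))$. So both framings occur, and Theorem \ref{surgery} applies to both $L_n$ and $L_n'$.
\end{proof}

\begin{xpl}
Let $n,k\geq2$. Let $Y$ be the quotient of $S^3$ by scalar multiplication by the $n$-th roots of unity, and let $\gamma$ be induced by $(z_1,z_2)\mapsto(z_1,\exp(2\pi i/k)z_2)$. Then $\gamma$ has order $k$, and a generic point $y$ has a free orbit. We have $\pi_1(T_\gamma)=\mathbb Z_n\times\mathbb Z$, in which $c_y$ represents $(0,k)$.

Surgery on $c_y$ therefore gives a manifold $X$ with $\pi_1(X)=\mathbb Z_n\times\mathbb Z_k$ and $\chi(X)=2$, hence a rational homology sphere. By Theorem \ref{surgery}, and Proposition \ref{upper} applied to the universal cover,
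$$\frac{26}{25}\leq\Riem(X)\leq2.$$
Together with Theorem \ref{spins}, this realizes every finite abelian group of rank at most two, and every finite group acting freely and orthogonally on $S^3$, as the fundamental group of a rational homology $4$-sphere with positive bi-Ricci curvature.
\end{xpl}

\begin{rmk}
For each $n\geq3$, Theorem \ref{spins} leaves two possibilities. Either $\Riem(M_n)$ lies in $[\frac{26}{25},2)$ and gives a value in the interval $(1,2)$ asked about in \cite{R}, or it equals $2$ and is not attained. Non-attainment alone does not exclude the second possibility. For example, $(S^2\times S^2)\#(S^2\times S^2)$ has Riem invariant $2$ by Theorem \ref{known} and Proposition \ref{upper}, and no metric attains it. We expect that $\Riem(M_n)<2$, but we have no proof.
\end{rmk}

\end{document}
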